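# M-Theory Vertices for Every Cyclic Heterotic Orbifold in Six Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the local anomaly constraints of heterotic M-theory on $S^1/\mathbf Z_2\times\mathbf C^2/\mathbf Z_M$ for every $M$ and every level-matched $E_8\times E_8$ shift. The shift determines a root of a Kac–Moody algebra with nineteen nodes. From this root we obtain explicit formulae for the magnetic charges, the locking of the seven-dimensional $SU(M)$, and the hypermultiplets on each six-plane. We prove that the anomalies cancel on each six-plane separately, including the abelian and $SU(2)_R$ anomalies, and that the massless states are exactly the heterotic twisted sector. No local tensor multiplets are needed. The result applies to all perturbative $T^4/\mathbf Z_M$ shift orbifolds.

## 1 Introduction

Twisted states of a heterotic orbifold are often charged under both $E_8$ factors, although M-theory places these factors on different walls [1]. For $K3$ orbifolds a resolution was found in [2, 3]. Each $\mathbf Z_M$ fixed point becomes a seven-plane carrying $SU(M)$ gauge fields, which meets each wall in a six-plane, or *vertex*. These gauge fields can lock onto those of one wall and carry its quantum numbers to the other. Anomalies must then cancel at each vertex.

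Faux, Lüst and Ovrut [4] reduced this requirement to rational equations and gave eleven models with $M=2,3,4,6$. Some of their vertices need an ad hoc projection of $SU(M)$, and the abelian anomalies of their new $\mathbf Z_6$ model were left open. Abelian factors had also caused difficulties in [3]. Further models, including some with partial locking and abelian mixing, were engineered with type I′ branes in [5], and F-theory explains several of the rules [6]. All of this work proceeds one model at a time.

The anomaly that a general vertex must carry is now known from the study of orbi-instanton theories [7, 8]. The Higgs branches obtained by joining two such theories are described in [9]. These results concern theories with tensor branches and do not locate the states of a perturbative orbifold. We know of no earlier construction that does so for a general shift.

In this paper we give one. For every level-matched shift we determine the locking, assign each twisted state to a wall or to the seven-plane, and prove local anomaly cancellation for the full unbroken group together with $SU(2)_R$.

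Several ideas behind the method are borrowed. Heterotic Kaluza–Klein monopoles are BPS monopoles of enhanced gauge groups [10], and the zero modes of a monopole embedded along a root are counted by other roots [11]. The Coxeter chamber of $II_{17,1}$ describes type I′ brane positions [12]. The moves of Section 4 are the lattice form of flops between two rational surfaces, as in [13]. Locking to an R-symmetry is the Nahm pole of [14]. These pictures motivate our formulae, but the proofs are algebraic.

Section 2 states the constraints and the result. Section 3 expresses the twisted sector in terms of roots. We construct the vertices in Section 4 and prove anomaly cancellation in Section 5. Section 6 contains examples, and an appendix verifies two polynomial identities.

## 2 Orbifold Vertices

The twist is $v=(1,-1)/M$ and the shift is $V=(V_1,V_2)$, with $w=MV\in\Gamma_8\oplus\Gamma_8$. Roots have norm two, and level matching reads
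$$w^2\equiv2 \pmod{2M}.\tag{2.1}$$
We take each $V_i$ in the fundamental alcove, so that $0\le p\cdot w_i\le M$ for positive roots $p$ of $E_8$. The unbroken gauge algebra is $\mathcal G=\mathcal G_1\oplus\mathcal G_2$.

We write curvatures in terms of Chern roots and identify representations with their Chern characters. The field strength $F_i$ is an arbitrary Cartan element of the $i$-th $E_8$, so abelian factors are always included. The normal rotations $SU(2)_R$ have Chern root $r$, and their $a$-dimensional representation is $\chi_a=\sinh ar/\sinh r$. Through degree six, the character of the $\mathbf{248}$ is
$$c(F^2)=248+30F^2+\tfrac32(F^2)^2+\tfrac1{24}(F^2)^3 .$$

A *locking* is an $M$-dimensional representation $\mathbf M$ of $\mathcal G\oplus su(2)_R$ with traceless generators. It expresses the seven-dimensional field strength $\mathcal F$ in terms of $F_1,F_2,r$. We write $\mathrm{tr}\,\mathcal F^2$ for the sum of the squared weights of $\mathbf M$, and $\mathrm{ad}=\mathbf M\bar{\mathbf M}-1$.

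We refer all boundary conditions to the one that keeps the seven-dimensional vector multiplet. Its gaugini contribute $-\frac12\chi_2\,\mathrm{ad}$ at each vertex. The local hyperini form a pseudoreal representation $\mathbf E$, whose dimension is twice the number of hypermultiplets. Other boundary conditions are counted by including their Goldstone multiplets in $\mathbf E$. For example, the "hyper" projection of [4] is $\mathbf E=\chi_2\,\mathrm{ad}$.

Consider one vertex, of magnetic charge $g$, and drop the index $i$. Let $T_6$ be the tangent bundle of the six-plane, with Pontryagin classes $p_1,p_2$, and put
$$I_4=\tfrac14(p_1+2r^2)-\tfrac12F^2,\qquad G_4=I_4+gMr^2,$$
$$I_8=\tfrac1{48}\big(p_2-\tfrac14p_1^2+p_1r^2\big),\qquad J_4=\tfrac1{48}\big(M-\tfrac1M\big)(p_1-4r^2)-\tfrac12\mathrm{tr}\,\mathcal F^2 .$$
The vertex is anomaly free if
$$\begin{aligned}\tfrac12\big[\hat A\,(\mathbf E-\tfrac12\chi_2\,\mathrm{ad})\big]_8={}&\frac{\frac16(G_4^3-I_4^3)-(G_4-I_4)I_8}{Mr^2}+G_4J_4\\&+\frac1{2M}\sum_{j=1}^{M-1}\left[\hat A\;\frac{\sum_{p}e^{p\cdot F+i\phi_j\,p\cdot w}+\frac12(T_6-2+4\cosh r\cos\phi_j)}{2\cosh r-2\cos\phi_j}\right]_8 ,\end{aligned}\tag{2.2}$$
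where $\phi_j=2\pi j/M$ and $p$ runs over the weights of the $\mathbf{248}$. The first line is the inflow in equation (3.7) of [7], with $F$ restored. The second is the fixed-point contribution of the ten-dimensional fermions [8]. We take (2.2) as input.

Define
$$A=F^2+(1-2gM)r^2,\qquad K_a=\frac{\cosh(\frac M2-a)r}{\sinh\frac M2r},$$
and let $\doteq$ denote equality through degree five in the Chern roots. The appendix shows that (2.2) is equivalent to
$$\begin{aligned}2\sinh r\,\big(\mathbf E+\chi_2-\tfrac12\chi_2\mathbf M\bar{\mathbf M}\big)\doteq{}&\sum_pe^{p\cdot F}K_{|p\cdot w|}-\frac{2c(A)}{Mr}+\Big(A+\frac{62}3\Big)Mr\\&+\frac{(Mr)^3}{45}+\frac{(Mr)^5}{3780}+(12+A)\Big(r\,\mathrm{tr}\,\mathcal F^2+\frac{Mr^3}3\Big).\end{aligned}\tag{2.3}$$

As $r\to0$, with $1/f=(M^2-1)/24M$, this becomes
$$\begin{aligned}\textstyle\sum'1&=30g+112/f+\tfrac12(M-1),\\ \textstyle\sum'q^2&=(6g+12/f)F^2+6\,\mathrm{tr}\,\mathcal F^2,\\ \textstyle\sum'q^4&=3g(F^2)^2+6F^2\,\mathrm{tr}\,\mathcal F^2 .\end{aligned}\tag{2.4}$$
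Here $\sum'$ sums over the weights $q$ of hypermultiplets minus vector multiplets, with the usual fractional multiplicities for seven- and ten-dimensional fields. These are the conditions of [3, 4, 5], with electric parameters $\eta=\rho=1$ in the notation of [4]. In particular, the constant in the first line equals $\frac{15}2,\frac{121}9,19,\frac{535}{18}$ for $M=2,3,4,6$.

Let $\mathbf T$ denote the representation formed by the twisted hyperini of the heterotic string at the fixed point.

*Main result:* For every $M\ge2$ and every shift obeying (2.1), equations (3.3), (4.4) and (4.5) define charges $g_1=-g_2$, a locking $\mathbf M$, and pseudoreal representations $\mathbf E_1,\mathbf E_2$ with non-negative multiplicities, such that:

1. Equation (2.2) holds at each vertex.
2. After the $SU(M)$ vector multiplet absorbs its Goldstone multiplets, the heterotic spectrum remains: $\mathbf E_1+\mathbf E_2-\chi_2\,\mathrm{ad}=\mathbf T$.
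3. The vertices are local: the weights of $\mathbf E_i$ depend on the opposite wall only through $\mathcal F$.

## 3 Twisted Sectors

Let $\Lambda=\Lambda_1\oplus\Lambda_2$, where the summands have orthogonal bases $h,e_1,\dots,e_9$ and $h',e_{10},\dots,e_{18}$, with $h^2=h'^2=-1$ and $e_k^2=1$. Put
$$\delta_1=3h-e_1-\dots-e_9,\qquad \delta_2=3h'+e_{10}+\dots+e_{18},$$
$$e_0=h-e_1-e_2,\qquad e_{19}=-h'-e_{17}-e_{18}.$$
The nineteen vectors
$$e_0-e_3,\qquad e_k-e_{k+1}\ \ (1\le k\le17),\qquad e_{16}-e_{19}\tag{3.1}$$
are the simple roots of a Kac–Moody algebra, with Weyl group $\mathcal W$. Its diagram consists of two affine $E_8$ diagrams, with null roots $\delta_1,\delta_2$, joined through $\alpha_c=e_9-e_{10}$. By a root we always mean a real root. The map $h\leftrightarrow h'$, $e_k\leftrightarrow-e_{19-k}$ exchanges the two walls. We set $\deg y=-\frac12(\delta_1+\delta_2)\cdot y$. This equals one on $\alpha_c$ and vanishes on the other simple roots.

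The root lattice modulo $\delta_1-\delta_2$ is $II_{17,1}$. Vinberg [15] proved that the images of (3.1) bound a fundamental chamber for the group generated by all norm-two reflections of this lattice. That group is therefore the Coxeter group $\mathcal W$. Since reflections correspond to pairs of opposite roots, *every norm-two vector of $II_{17,1}$ lifts to exactly one root*.

Now consider
$$Q=-w+n_1\delta_1+n_2\delta_2+M\alpha_c,\qquad Q^2=w^2+2M^2-2M(n_1+n_2).\tag{3.2}$$
Level matching says precisely that $Q^2=2$ for an integer value of $n_1+n_2$. Requiring $Q$ to be a root then fixes $n_1$ and $n_2$ separately. In practice one reduces $Q$ to a simple root by reflections.

Writing $Q=Q_1+Q_2$ with $Q_i\in\Lambda_i$, we define
$$g_i=\frac{1-Q_i^2}{2M}=n_i-\frac{w_i^2}{2M}-\frac12\Big(M-\frac1M\Big).\tag{3.3}$$
Clearly $g_1+g_2=0$. The second expression shows that $g_i$ has the fractional part required by the holonomy [7, 16].

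Each $y\in\Lambda$ has a gauge weight
$$\langle y\rangle=y\cdot\Phi,\qquad \Phi=\sum_i\big(F_i-(V_i\cdot F_i)\,\delta_i\big),$$
and $\langle\delta_i\rangle=\langle Q_i\rangle=0$. A root $\alpha=p+m_1\delta_1+m_2\delta_2+j\alpha_c$, with $p\in\Gamma_8\oplus\Gamma_8$, has weight $(p+jV)\cdot F$. The roots of degree zero orthogonal to $Q$ are those of $\mathcal G$.

Let $s_Q$ be the reflection in $Q$, put $a_y=y\cdot Q$, and define
$$\mathcal I=\{\text{roots }\alpha:\ 0<\deg\alpha<Ma_\alpha\}.$$
Positive roots of degree zero have $a_\alpha\le0$, by our choice of alcove. Hence $\mathcal I$ is the finite set of positive roots that $s_Q$ makes negative. We claim that
$$\mathbf T=\sum_{\alpha\in\mathcal I,\ \alpha\ne Q}e^{\langle\alpha\rangle}\chi_{a_\alpha}.\tag{3.4}$$

To see this, use the standard orbifold rules [17] in the sector $0<j<M$, with $\nu=j/M$. The left-moving oscillators of frequencies $\nu$ and $1-\nu$ form two $SU(2)_R$ doublets. A massless state has oscillator level below one, so it contains only one kind. A state with $a-1$ oscillators of the first kind transforms as $\chi_a$. If its momentum is $P=p+jV$, it is massless when
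$$P^2=2-2\nu(a-\nu).\tag{3.5}$$
It survives the $\mathbf Z_M$ projection when
$$P\cdot V-\frac j2(V^2-v^2)-\frac{2\nu-1}M+\frac{a-1}M=\frac{2-p^2}{2j}$$
is an integer. The last two terms on the left come from the right-moving ground state and from the oscillators, and the equality uses (3.5).

This integrality is exactly the condition for a root $\alpha$ with the given $p$ and $j$ to exist. For that root, $(\alpha-\nu Q)^2=P^2$ is (3.5) with $a=a_\alpha$. These states therefore correspond to the roots in $\mathcal I$ with $\nu<1$.

States with oscillators of the second kind are their conjugates. They correspond to the roots $-s_Q\alpha$, for which $\nu$ is replaced by $a-\nu$. No root is counted twice, because $a\ge2$ excludes $\nu<1$ and $a-\nu<1$ holding together. Finally, if $\nu\ge1$ and $a-\nu\ge1$, then (3.5) forces $\nu=1$, $a=2$ and $P=0$, so that $\alpha=Q$. This proves (3.4).

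## 4 Locking and Localization

Let $\mathcal C$ be the chamber of linear functionals $L$ on $\Lambda$ that are non-negative on (3.1). We use the standard properties of the Tits cone [18, §3.12]. The $\mathcal W$-images of $\mathcal C$ fill a convex cone, with $\mathcal C$ as fundamental domain. The stabilizer of a point of $\mathcal C$ is generated by simple reflections. The interior of the cone consists of the points with finite stabilizer, and the chambers are locally finite there. Every definition made in $\mathcal C$ will be transported to the other chambers by $\mathcal W$.

Let $\mathcal K$ be the set of interior points at which all $\mathcal W$-images of $h-e_1$ and $h'+e_{18}$ are positive. It is convex and invariant. These two vectors have non-positive products with (3.1), so their images exceed them by sums of simple roots. In $\mathcal C$ it is therefore enough to test the two vectors themselves. Abbreviating $L(e_k)$ to $e_k$, we have on $\mathcal K\cap\mathcal C$
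$$e_1\ge\dots\ge e_{18},\quad e_0\ge e_3,\quad e_{16}\ge e_{19},\quad e_0+e_2>0>e_{17}+e_{19}.\tag{4.1}$$

*Positions:*

If a simple root $e_k-e_l$ vanishes at $L$, we call the common value of $e_k$ and $e_l$ its *position*. Adjacent simple roots share a member. The position is thus constant on each irreducible component of the system of vanishing roots, and we assign it to every root in that component.

By (4.1), $e_0$ cannot vanish together with $e_1$, $e_2$ or $e_2-e_3$. Nor can $e_0-e_3$ vanish together with $e_1$ or $e_2$. The same holds at the other end. Consequently the vanishing $e_k$ are orthonormal, their differences are the roots of position zero, and all other vanishing roots are orthogonal to them. In particular, the stabilizer of $L$ permutes them.

We call the vectors in the orbit $\mathcal We_9$ *exceptional*. They include $e_0,\dots,e_{19}$, and their degrees lie in $\mathbf Z+\frac12$. An exceptional $x$ that vanishes at a point of $\mathcal K$ is one of the $e_k$ of each chamber containing that point. Indeed, by the previous paragraph and local finiteness, this property is open and closed on the convex set $x^\perp\cap\mathcal K$. It holds somewhere, because $e_9$ vanishes at some point of $\mathcal K\cap\mathcal C$.

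*Lists:*

To a generic point of $\mathcal K\cap\mathcal C$ we attach a *list* of vectors, which records what belongs to wall 1. If $e_0>0$, the list consists of $h$ followed by the positive members of $e_1,\dots,e_{19}$. If $e_0<0$, it is the *short list* $(h-e_1,h-e_2)$. Inspection of (4.1) shows that crossing a single hyperplane has one of three effects.

* A root of negative position is orthogonal to the list, which is unchanged.
* A root of positive position reflects the list. It either exchanges two neighbouring entries (other than $h$) or is $h-e_1-e_2-e_3$.
* An exceptional vector leaves or enters at the end of the list. If it is $e_0$, the list changes between $(h;e_1,e_2)$ and the short list.

To check this near the ends, note that $e_0\le0$ forces $e_2>0\ge e_3$, and that $e_{19}\ge0$ forces $e_{16}\ge0>e_{17}$.

*The vertices:*

Consider the segment
$$L_u(y)=\deg y-u\,a_y,\qquad 0\le u\le M.\tag{4.2}$$
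It joins $L_0\in\mathcal C$ to its reflection, and $s_Q$ acts on it by $u\to M-u$. For $0<u<M$ the only roots that can vanish are those of $\mathcal G$ and $\pm\mathcal I$. Since $h-e_1$ and $h'+e_{18}$ have degree one, the open segment lies in $\mathcal K$.

Each $\alpha\in\mathcal I$ vanishes once, at $u=\deg\alpha/a_\alpha$. We assign it to wall 1, to the seven-plane or to wall 2 according as its position there is positive, zero or negative. Let $\mathbf H_i$ be the sum of $e^{\langle\alpha\rangle}\chi_{a_\alpha}$ over the roots assigned to wall $i$, including $Q$ where applicable.

The exceptional vectors crossed by the segment form the finite set $X\cup s_QX$, where
$$X=\{x\text{ exceptional}:\ 0<\deg x<Ma_x\},\qquad t_x=\frac{\deg x}{a_x}-\frac M2 .\tag{4.3}$$
With time measured from the midpoint, $x$ leaves the list at time $t_x$ and $s_Qx$ enters at time $-t_x$. The locking is
$$\boxed{\ \mathbf M=\sum_{x\in X}e^{\langle x\rangle}\chi_{a_x}\ }\tag{4.4}$$
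and the hyperini at the first vertex are
$$\boxed{\begin{aligned}\mathbf E_1=\mathbf H_1-\chi_2+\sum_{x,x'\in X}e^{\langle x-x'\rangle}\Big[&\theta\big((t-t')(a-a')\big)\chi_{|a-a'|}+\theta(-t-t')\chi_{a+a'}\\&+\chi_{|a-a'|+2}+\chi_{|a-a'|+4}+\dots+\chi_{a+a'-2}\Big].\end{aligned}}\tag{4.5}$$
Here $(a,t)$ and $(a',t')$ belong to $x$ and $x'$. We set $\theta(s)=1$ for $s\ge0$ and $\theta(s)=0$ otherwise. The second line is empty if $a$ or $a'$ equals one. For $\mathbf E_2$, replace $\mathbf H_1$ by $\mathbf H_2$ and reverse the sign of every $t$.

*Representation content:*

At $L_u$ the vanishing roots define a finite-dimensional Lie algebra. It is graded by $a_\alpha$, and its roots of grade zero are those of $\mathcal G$. Each graded piece of each simple factor is therefore a $\mathcal G$-module. So is each graded piece of the defining representation of the factor at position zero. Hence $\mathbf M$, $\mathbf H_i$ and the double sum in (4.5) are true representations.

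In $\mathbf H_i$, the pieces at $u$ and $M-u$ are conjugate. At the midpoint $Q$ is itself a vanishing root. It contributes $\chi_2$, and the bracket into its root space is an invariant symplectic form on the piece with $a=1$. In the double sum, distinct blocks $(a,t)$ contribute conjugate pairs. A block paired with itself contributes a real representation times even-dimensional $\chi$'s. Thus all terms are pseudoreal.

It remains to find a neutral $\chi_2$ to cancel the subtraction in (4.5). The diagonal terms supply one if some $a_x\ge2$ or some $t_x\le0$. Otherwise nothing leaves the list before the midpoint, so the span of the list there contains $\Lambda_1$. As $Q\cdot\delta_1\ne0$, the position of $Q$ is not negative. It is not zero either, since no $t_x$ vanishes. So $Q$ contributes the required $\chi_2$ to $\mathbf H_1$.

*The massless spectrum:*

The roots of position zero are the differences of exceptional vectors that vanish at the same time. Their contribution to the sum over $\mathcal I$ is therefore
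$$\mathbf H_7=\sum_{x,x'\in X}e^{\langle x-x'\rangle}\big(\delta_{t,t'}\,\chi_{|a-a'|}+\delta_{t,-t'}\,\chi_{a+a'}\big).$$
Use $\theta(s)+\theta(-s)=1+\delta_{s,0}$, $\chi_0=0$ and
$$\chi_2\chi_a\chi_{a'}=\chi_{|a-a'|}+2(\chi_{|a-a'|+2}+\dots+\chi_{a+a'-2})+\chi_{a+a'} .\tag{4.6}$$
Together with (3.4), these give
$$\mathbf E_1+\mathbf E_2-\chi_2\,\mathrm{ad}=\mathbf H_1+\mathbf H_2+\mathbf H_7-\chi_2=\mathbf T,$$
which is statement 2.

## 5 Local Anomaly Cancellation

We show that the left side of (2.3) is a sum of contributions from the hyperplanes crossed by the segment, and that this sum telescopes. By symmetry it suffices to treat wall 1.

*A conservation law:*

A *state* consists of variables $(h;e_1,\dots,e_n)$ and a formal sum $\Psi=\sum\pm e^{\psi}$ of rank $9-n$. We write $\sum_\Psi$ for the corresponding signed sum, and $\psi_k=\sum_\Psi\psi^k$. There are two kinds of move, and each has a *yield*.

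* Reflection in $\alpha=e_k-e_{k+1}$ or $\alpha=h-e_1-e_2-e_3$ yields $2\sinh\alpha$.
* Removing $e_n$ and adding $e^{e_n}$ to $\Psi$ yields $\sum_\Psi\sinh(e_n-\psi)$. The inverse move has the opposite yield.

With $D=3h-\sum e_k$ and $A=\sum e_k^2-h^2$, every move preserves
$$D_0=D-\psi_1,\qquad A_0=A+\psi_2 .\tag{5.1}$$
We claim that there is a polynomial $\Pi$ of the state which, through degree five, decreases under each move by the yield of that move.

First take $n=9$. Let $F$ be the $E_8$ component of $(h;e_k)$. It is independent of $e_9$ and obeys $F^2=A+2e_9D+D^2$. Define
$$\Pi=N+\frac{c(A)}D+Z,\qquad N=\sum_{p>0}\sinh p\cdot F-\tfrac12c(F^2)\coth\tfrac D2,\tag{5.2}$$
$$Z=-\frac{28D}3-\frac{D^3}{90}-\frac{D^5}{7560}-\psi_1-2\psi_3-\frac{D_0\psi_2+A_0\psi_1}2-\frac{(D+D_0)\psi_4}{24}-\frac{(A+A_0)\psi_3}{12}.$$
The poles at $D=0$ cancel.

Through degree five, $N$ is the odd part of the summed geometric series $\sum e^\alpha$ over the positive roots of affine $E_8$, imaginary roots included. A simple reflection permutes these roots, except that it reverses its own. It therefore lowers $N$ by $2\sinh\alpha$, while leaving $D$, $A$ and $\Psi$ fixed. The appendix verifies a second property:
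$$\Pi-\sum_\Psi\sinh(e_9-\psi)\ \text{ depends on }e_9\text{ and }\Psi\text{ only through }\Psi+e^{e_9}.\tag{5.3}$$

Now define $B$ by
$$\Pi\doteq\sum_{k<l}\sinh(e_k-e_l)+\sum_k\sum_\Psi\sinh(e_k-\psi)+B,\tag{5.4}$$
and express it in terms of $h$, the $e_k$ and the power sums of $\Psi+\sum_k e^{e_k}$. The reflection property makes $B$ symmetric in the $e_k$, and (5.3) makes it independent of $e_9$. Thus $B$ depends only on $h$ and these power sums.

We may therefore use (5.4) to define $\Pi$ for every $n$. The claim is then immediate for exchanges and removals. Under reflection in $h-e_1-e_2-e_3$, the change of $\Pi$ is a polynomial in $h,e_1,e_2,e_3$ and the power sums of $\Psi+\sum_{k>3}e^{e_k}$. This polynomial does not depend on $n$, so the case $n=9$ settles it.

Short lists require no new identity. Suppose that $e_0$ leaves with value $x$ and later re-enters with value $y$, with yields given by the same rule. The total yield is
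$$\sum_\Psi\big(\sinh(x-\psi)-\sinh(y-\psi)\big)+\sinh(x-y).$$
We reach the same state with the same yield by appending $y$ as $e_3$, reflecting in $e_0-e_3$, and removing $x$. Any intervening exchange of $e_1$ and $e_2$ commutes with these moves.

*Summing along the segment:*

Move $L_0$ slightly to a generic interior point of $\mathcal C$, and join this point to its reflection under $s_Q$. The new segment crosses the hyperplanes of $\mathcal I\cup X\cup s_QX$ one at a time.

Evaluating (4.5) with the perturbed times and positions leaves $\mathbf E_1$ unchanged. Only ties need checking. Suppose two exceptional vectors vanished together, with $Q$-products $a>a'$ of either sign, and let $t,t'$ be their perturbed crossing times. Their difference now vanishes at position $aa'(t'-t)/(a-a')$. This is positive exactly when the corresponding $\theta$ in (4.5) has dropped from one to zero. The term lost from the double sum therefore reappears in $\mathbf H_1$.

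Give each vector $y$ in the list the value $\langle y\rangle+a_yr$, and start with $\Psi=0$. By Section 4, the segment is a sequence of moves. The reflections occur in pairs $\alpha,-s_Q\alpha$, apart from $Q$ itself, and their total yield is $2\sinh r\,\mathbf H_1$.

The other moves add $e^{\langle x\rangle+a_xr}$ to $\Psi$ at time $t_x$ and subtract $e^{\langle x\rangle-a_xr}$ at time $-t_x$. Summing over pairs of these events gives the yield
$$-\sinh r\sum_{x,x'\in X}e^{\langle x-x'\rangle}\big[\mathrm{sgn}(t'-t)\,\chi_{a-a'}+\mathrm{sgn}(t+t')\,\chi_{a+a'}\big].$$
By (4.5) and (4.6), the total yield is the left side of (2.3).

The final list is the reflection of the initial one, so its values follow from $r\to-r$. Initially $D=-Mr$, and finally $D=Mr$. At both ends $A=F_1^2+Q_1^2r^2$, which by (3.3) is the $A$ of Section 2. The final formal sum is $\Psi=2\sinh r\,\mathbf M$.

The conservation laws (5.1) now give $\psi_1=2Mr$ and $\psi_2=0$. These say that $\mathbf M$ has dimension $M$ and traceless generators, so it is indeed a locking. Expanding $\Psi$ to third order then gives $\psi_3=6r\,\mathrm{tr}\,\mathcal F^2+2Mr^3$.

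A positive root $p$ of $E_8$ has initial and final values $p\cdot F_1\mp(p\cdot w_1)r$. The pair $\pm p$, with value $\pm y$, contributes $-\cosh(y-\frac D2)/\sinh\frac D2$ to $N$. Hence
$$N_{\rm initial}-N_{\rm final}\doteq\sum_pe^{p\cdot F_1}K_{|p\cdot w_1|}.$$
The term $c(A)/D$ decreases by $-2c(A)/Mr$, and
$$Z_{\rm initial}-Z_{\rm final}=\Big(A+\frac{62}3\Big)Mr+\frac{(Mr)^3}{45}+\frac{(Mr)^5}{3780}+\Big(2+\frac A6\Big)\psi_3 .$$
Thus $\Pi_{\rm initial}-\Pi_{\rm final}$ is the right side of (2.3). This proves statement 1.

*Locality:*

The initial values of the list involve only $F_1$ and $r$. The only other input in the first half of the segment comes from the entering vectors $s_Qx$ with $t_x>0$. Give these the values $\mu_x-a_xr$, with independent variables $\mu_x$. Give each vector in the second half the value of its mirror image, with $r\to-r$.

The two halves join automatically if $Q$ has negative position, since the list is then orthogonal to $Q$. If $Q$ has positive position, they join under one linear condition, namely that $Q$ has value $2r$. The original weights satisfy this condition.

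The calculation above is unchanged. All weights of $\mathbf E_1$ are now linear in $F_1$, $r$ and the seven-dimensional Chern roots $\mu_x$, which proves statement 3. It also shows that the anomaly cancels when these seven-dimensional abelian fields vary freely, without regard to the boundary conditions at wall 2.

## 6 Consistent Models

Near each fixed point, a perturbative $T^4/\mathbf Z_M$ shift orbifold is a model of the kind just treated, with $\mathbf Z_M$ replaced by the stabilizer. This remains true with Wilson lines, because each local shift is level matched. We apply the construction at every fixed point and set $r=0$. The magnetic charges cancel along each seven-plane, so no fivebranes are needed.

*Earlier vertices:*

For $M=2$, the root $Q=e_8+e_9+h'+e_{18}$ gives $g_1=-\frac14$ and $X=\{e_8,e_9\}$. Thus $\mathbf M$ is the doublet of the $SU(2)$ in $E_7\times SU(2)$. We find $\mathbf E_1=\mathbf 3\,\chi_2$ and $\mathbf E_2=(\mathbf 2,\mathbf{16})$, which is Model 1 of [4].

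For the standard embedding with any $M$,
$$Q=(M-1)(\delta_2+\alpha_c)+e_9-e_{11}.$$
Here $Q_1=Me_9$, so $g_1=-12/f$ and $\mathbf M=\chi_M$. On the wall with unbroken $E_8$,
$$\mathbf E_1-\tfrac12\chi_2\,\mathrm{ad}=\tfrac12(\chi_{2M}-\chi_2),\qquad n_H-n_V=\tfrac12(M-1).$$
This is the count obtained in [4] from a projection onto the Cartan subgroup with $\rho=0$. In our description $\rho=1$, and the coupling drops out at $r=0$ because $SU(M)$ is locked only to $SU(2)_R$.

*A $\mathbf Z_4$ model with abelian mixing:*

The model with group $[E_6\times SU(2)\times U(1)]\times[SO(10)\times SU(4)]$, whose local anomalies failed to cancel in [3], has
$$Q=e_7+e_8+2e_9+3h'+e_{14}+\dots+e_{18}.$$
This gives $g_1=-\frac58$ and $\mathbf M=\mathbf 2_{-1}\chi_1+\mathbf 1_{+1}\chi_2$. All twisted states lie on wall 2, and
$$\mathbf E_1=(\mathbf 3+\mathbf 1)\chi_2+\chi_4+(\mathbf 2_{2}+\mathbf 2_{-2})\chi_3,\qquad \mathbf E_2=\mathbf T+\chi_2+\mathbf 2_2+\mathbf 2_{-2}.$$

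*A $\mathbf Z_6$ model with two abelian factors:*

Model 10 of [4] has ten-dimensional groups $SU(8)\times U(1)$ and $E_6\times SU(2)\times U(1)$. Its untwisted matter $\mathbf{56}+\mathbf{28}+\mathbf 8$ cannot come from a shift. A shift gives one irreducible summand for each Kac label equal to one [18, §8.6], and $SU(8)\times U(1)$ has only two non-zero labels. We therefore do not treat that spectrum literally.

There is, however, a shift orbifold with the same ten-dimensional groups and the same secondary planes. It has $w_1=(\frac52,\frac12,\dots,\frac12)$ and $w_2=(2,1,1,0,\dots,0)$, with untwisted matter $\mathbf{56}+(\mathbf{27},\mathbf 2)$. Its root is
$$Q=4h-(e_1+\dots+e_8)+2e_9-3e_{10}+(e_{13}+\dots+e_{18})+3h',$$
so $g_1=-g_2=\frac5{12}$, the charges found in [4].

We normalize the two abelian charges $(q_1,q_2)$ by $F_1=3w_1y_1$ and $F_2=w_2y_2$. The set $X$ consists of $4h-(e_1+\dots+e_8)-3e_{10}$, $e_9$ and $s_Qe_{10}$, with $t=\frac12,-\frac{11}4,\frac{17}6$ respectively. Hence
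$$\mathbf M=\mathbf 1_{(-8,3)}\chi_1+\mathbf 1_{(4,0)}\chi_2+\mathbf 1_{(0,-1)}\chi_3 .$$
Both walls take part in the locking. Up to the midpoint, roots of positive position vanish at $u=\frac15,\frac12,1,2,3$, and roots of negative position at $u=\frac12,1,2$. The resulting hypermultiplets are as follows.

| | Wall 1 | Wall 2 |
|---|---|---|
| Sector $j=1$ | $\overline{\mathbf{28}}_{(-2,1)}+\mathbf 8_{(-5,1)}\chi_2+\mathbf 1_{(4,1)}\chi_5$ | $\mathbf{27}_{(4,-1)}+\mathbf 2_{(4,-2)}\chi_2$ |
| Sector $j=2$ | $\mathbf 8_{(-1,2)}$ | $\mathbf 2_{(8,-1)}$ |
| Goldstone, charge $(4,1)$ | $\chi_1+\chi_3$ | $\chi_3+\chi_5$ |
| Goldstone, charge $(-8,4)$ | $\chi_2$ | $\chi_4$ |
| Goldstone, charge $(12,-3)$ | $\chi_3$ | $\chi_1$ |
| Goldstone, neutral | $\frac12(2\chi_2+2\chi_4)$ | $\frac12(2\chi_2+\chi_4+\chi_6)$ |
| Total | $72$ | $53$ |

There are $72+53-35=90$ massless twisted hypermultiplets at the primary plane. Adding $112$ untwisted ones and $108+80$ from the secondary planes gives $n_H-n_V=390-146=244$, as required.

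As a direct check of (2.4), consider at wall 1 the $U(1)$ that belongs to wall 2. Including the seven-dimensional gaugini, the charges
$$(-2,1),\ (-5,1),\ (-1,2),\ (4,1),\ (-8,4),\ (12,-3)$$
have net multiplicities $28,16,8,3,-1,1$. Therefore
$$\textstyle\sum'q_2^4=28+16+128+3-256+81=0,\qquad \sum'q_2^2=72,$$
$$\textstyle\sum'q_1q_2^3=0,\qquad\sum'q_1^2q_2^2=864,\qquad\sum'q_1^3q_2=-5184 .$$
These are the values demanded by (2.4), with $F_1^2=72y_1^2$ and $\mathrm{tr}\,\mathcal F^2=96y_1^2-48y_1y_2+12y_2^2$.

## 7 Conclusions

Every level-matched $E_8\times E_8$ shift orbifold $\mathbf C^2/\mathbf Z_M$ admits a pair of anomaly-free M-theory vertices that reproduces its twisted sector. The seven-plane always carries $SU(M)$ with the same Chern–Simons couplings. Prime and non-prime orders, and abelian and non-abelian factors, are covered by the same formulae, provided the locking is allowed to involve both walls and $SU(2)_R$.

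As in [2, 3, 4], the result concerns spectra and perturbative anomalies. We have not derived the vertex dynamics that selects this locking, shown that the solution is unique, or examined global anomalies. Extending the construction to non-abelian singularities and to four-dimensional models remains open.

## Appendix: Polynomial Identities

We write $b(D)=\frac12\coth\frac D2-\frac1D\doteq\frac D{12}-\frac{D^3}{720}+\frac{D^5}{30240}$.

*Reduction of (2.2) to (2.3):*

For a rank-ten real bundle $T$, the Hořava–Witten cancellation [1] is the identity
$$\tfrac12\big[\hat A(T)\big(c(F^2)+\tfrac12(T-2)\big)\big]_{12}=-\tfrac16I_4^3+I_4I_8,\tag{A.1}$$
where $I_4=\frac14p_1(T)-\frac12F^2$ and $I_8=\frac1{48}\big(p_2(T)-\frac14p_1(T)^2\big)$. Applied to the wall, it shows that the term $-(\frac16I_4^3-I_4I_8)/Mr^2$ in (2.2) is the missing $j=0$ term of the sum. The completed sum is evaluated by
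$$\frac1M\sum_{j=0}^{M-1}\frac{e^{ia\phi_j}}{2\cosh r-2\cos\phi_j}=\frac{K_a}{2\sinh r},\qquad0\le a\le M .$$

Introduce $T_8=T_6+2\cosh2r$. It has $\tilde p_1=p_1+4r^2$, $\tilde p_2=p_2+4r^2p_1$ and $\hat A(T_8)=\hat A\,r/\sinh r$. Then
$$G_4=\tfrac14\tilde p_1-\tfrac12A,\qquad I_8(T_8)=I_8+\tfrac1{48}r^2(p_1-4r^2),$$
$$T_6-2+4\cosh r\cos\phi_j=T_8-2\cosh r\,(2\cosh r-2\cos\phi_j).$$
The $1/M$ term of $J_4$ converts $I_8$ into $I_8(T_8)$. We can thus apply (A.1) again, with $T=T_8+2$ and $F^2$ replaced by $A$.

Put $D=Mr$ and $\psi_3=6r\,\mathrm{tr}\,\mathcal F^2+2Mr^3$. Multiplied by $4r$, the right side of (2.2) becomes
$$\Big[\hat A(T_8)\Big(\sum_pe^{p\cdot F}K_{|p\cdot w|}-\frac{2c(A)}D-\sinh2r+T_8\,b(D)\Big)\Big]_{10}+G_4\Big(\frac{D\tilde p_1}{12}-\frac{\psi_3}3\Big).$$
With $\hat A_2=(7\tilde p_1^2-4\tilde p_2)/5760$, we have
$$\hat A(T_8)=1-\tfrac1{24}\tilde p_1+\hat A_2+\dots,\qquad \hat A(T_8)\,T_8=8+\tfrac23\tilde p_1+8\hat A_2+\tfrac1{24}(\tilde p_1^2-4\tilde p_2)+\dots$$
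Comparing the coefficients of $\psi_3$, $D$, $D^3$ and $D^5$ gives
$$\big[\hat A(T_8)T_8\,b(D)\big]_{10}+G_4\Big(\frac{D\tilde p_1}{12}-\frac{\psi_3}3\Big)=\Big[\hat A(T_8)\Big(\big(A+\tfrac{62}3\big)D+\frac{D^3}{45}+\frac{D^5}{3780}+\big(2+\tfrac A6\big)\psi_3\Big)\Big]_{10}.$$
After moving $\sinh2r$ to the left, (2.2) is the ten-form part of $\hat A(T_8)$ times (2.3). Both sides of (2.3) are odd, and $\tilde p_1,\tilde p_2$ are independent, so the two equations are equivalent.

*Proof of (5.3):*

Write $e=e_9$. At fixed $D$ and $A$, define
$$U(e)=\frac{c(A)-c(F^2)}D-b(D)\,c(F^2),\qquad F^2=A+2eD+D^2,$$
so that $\Pi=\sum_{p>0}\sinh p\cdot F+U(e)+Z$. Expansion gives
$$U(0)\doteq-30D-\tfrac{11}2DA-4D^3-\tfrac14DA^2-\tfrac13AD^3-\tfrac18D^5-248\,b(D),$$
$$\begin{aligned}U(e)-U(0)\doteq{}&-60e-6eA-6e^2D-11eD^2\\&-\tfrac14eA^2-\tfrac12e^2AD-eAD^2-\tfrac13e^3D^2-e^2D^3-\tfrac23eD^4 .\end{aligned}\tag{A.2}$$
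Since $\Psi$ has rank zero,
$$-\sum_\Psi\big(\sinh(e-\psi)+\sinh\psi\big)\doteq\frac{e^2\psi_1-e\psi_2}2+\frac{e^4\psi_1-2e^3\psi_2+2e^2\psi_3-e\psi_4}{24}.\tag{A.3}$$

Set $Y=Z+U(0)+\sum_\Psi\sinh\psi$. Explicitly,
$$\begin{aligned}Y\doteq{}&-60D-\tfrac{11}2DA-\tfrac{11}3D^3-\tfrac{11}6\psi_3-\tfrac12(D_0\psi_2+A_0\psi_1)\\&-\tfrac14DA^2-\tfrac13AD^3-\tfrac2{15}D^5-\tfrac1{24}(D+D_0)\psi_4-\tfrac1{12}(A+A_0)\psi_3+\tfrac1{120}\psi_5 .\end{aligned}$$
Let $Y'$ be obtained from $Y$ by $D\to D+e$, $A\to A-e^2$ and $\psi_k\to\psi_k+e^k$. Using $\psi_1=D-D_0$ and $\psi_2=A_0-A$, both $Y'-Y$ and the sum of (A.2) and (A.3) equal
$$\begin{aligned}&-60e-\tfrac{11}2(eA+e^2D)-11eD^2-\tfrac12(e^2D_0+eA_0)-e\big(\tfrac14A^2+AD^2+\tfrac23D^4+\tfrac1{24}\psi_4\big)\\&-e^2\big(\tfrac12AD+D^3-\tfrac1{12}\psi_3\big)+e^3\big(\tfrac1{12}(A-A_0)-\tfrac13D^2\big)+\tfrac1{24}e^4(D-D_0).\end{aligned}$$
Therefore
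$$\Pi-\sum_\Psi\sinh(e-\psi)\doteq\sum_{p>0}\sinh p\cdot F+Y'.$$
The right side depends only on $h,e_1,\dots,e_8$ and $\Psi+e^{e_9}$, which proves (5.3).
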